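\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CHom}{\mathop{\mathcal{H}\mathit{om}}\nolimits}
\newcommand{\id}{\mathsf{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Gl}{Gl}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator*{\holim}{holim}

\theoremstyle{plain}
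\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{On the Jordan--H\"older property for Calabi--Yau components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a smooth projective sixfold whose derived category has two semi-orthogonal decompositions into indecomposable categories with no Calabi--Yau component in common. The Calabi--Yau components of the first one are six copies of the derived category of a Calabi--Yau fourfold. Those of the second one are six copies of a category which is not the derived category of any smooth projective variety. All other components are derived categories of one curve, so neither exceptional objects nor phantoms occur among the components. The proof rests on a general operation which exchanges two components over one open subset of a base and keeps them in place over another.
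\end{abstract}

\maketitle

\section{Introduction}

A semi-orthogonal decomposition cuts the derived category $\D^b(X)$ of a smooth projective variety into smaller pieces. One looks for decompositions with pieces as small as possible, in the hope that these pieces are intrinsic to $X$.

Minimal Lefschetz decompositions are a basic tool for finding such pieces. A.\,Fonarev~\cite{Fon} constructed them for Grassmannians $\mathsf{Gr}(k,n)$ with $k$ and $n$ coprime, where they are rectangular. By the work of A.\,Kuznetsov, a decomposition of this kind gives a crepant categorical resolution of the affine cone~\cite{KuzRes}, and it cuts out a fractional Calabi--Yau component in every smooth Fano hypersurface~\cite{KuzCY}. The most important examples, such as the K3 category of a hyperplane section of $\mathsf{Gr}(3,10)$, are of the following kind.

\begin{definition}[\cite{KuzCY}]
A triangulated category is \textbf{Calabi--Yau} of dimension $n$ if its Serre functor is isomorphic to the shift $[n]$. It is \textbf{indecomposable} if it is nonzero and has no nontrivial semi-orthogonal decomposition.
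\end{definition}

The hope that the pieces are intrinsic is made precise as follows.

\begin{definition}[\cite{BBS}, \cite{KuzJH}]
A triangulated category has the \textbf{Jordan--H\"older property} if any two of its decompositions into indecomposable categories have the same components, up to order and equivalence.
\end{definition}

This property would turn the large components of $\D^b(X)$ into birational invariants, see~\cite{KuzRat}. It is known to fail. Counterexamples were found by B\"ohning, Graf von Bothmer and Sosna~\cite{BBS}, Kuznetsov~\cite{KuzJH}, Krah~\cite{Krah}, Hirano, Kalck and Ouchi~\cite{HKO}, and Haiden and Wu~\cite{HW}. However, these examples come from exceptional collections which can not be extended as expected. They leave open whether the components one actually cares about, Calabi--Yau categories of positive dimension, are determined by $\D^b(X)$. We show that they are not.

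\begin{theorem}\label{thm:intro}
There exist a smooth projective complex sixfold $X$, a Calabi--Yau fourfold $Y$, a curve $C$ of genus $6$ and a Calabi--Yau category $\CA$ of dimension $4$ with the following properties.
\begin{enumerate}
\item The category $\D^b(X)$ has a semi-orthogonal decomposition into $6$ copies of $\D^b(Y)$ and $18$ copies of $\D^b(C)$.
\item It also has a semi-orthogonal decomposition into $6$ copies of $\CA$ and $18$ copies of $\D^b(C)$.
\item All these components are indecomposable, and $\CA$ is not equivalent to the derived category of any smooth projective variety.
\end{enumerate}
\end{theorem}

The curve plays an auxiliary role. We find inside $\D^b(X)$ an admissible subcategory with two decompositions
\begin{equation}\label{eq:two}
\left<\D^b(Y),\D^b(Y)\right>=\left<\CA,\CA\right>.
\end{equation}
Thus the Jordan--H\"older property fails even for decompositions in which \emph{every} component is Calabi--Yau of the same positive dimension.

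Embed $X$ in a projective space with codimension at least two, and blow it up. The blow-up formula~\cite{OrlBl} gives the following.

\begin{corollary}
There is a smooth projective rational variety whose derived category has two decompositions into indecomposable categories such that every component of the first is the derived category of a smooth projective variety, while the second has Calabi--Yau components of dimension $4$ and none of them is of this form.
\end{corollary}

The main new ingredient is Theorem~\ref{thm:exchange}. Suppose that two categories over a base $S=U_1\cup U_2$ are glued along a functor which is an equivalence over $U_1\cap U_2$. We show that the two components can be exchanged over one of the open sets only. Unlike a mutation, this operation may change the equivalence classes of the components. It also differs from the recent constructions of distinct braid group orbits in~\cite{Nor} and~\cite{OY}, where autoequivalences are applied to a decomposition and the components stay the same up to equivalence.

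In our example $Y$ is a small resolution of a sextic fourfold $S$, which is singular along a reducible curve. The category $\CA$ is obtained by regluing $\D^b(Y)$ with a spherical twist along one component of this curve. The closest earlier work is~\cite{Min}. There, gluing along a reducible curve is used to produce an indecomposable categorical resolution different from the commutative one, and the two are distinguished by comparing cohomological degrees along two branches. The category $\CA$ is of the same nature, and our proof of inequivalence is also a comparison of degrees along two branches. We claim no novelty for the existence of such resolutions. Our contribution is the relation~\eqref{eq:two} between them.

The method gives no example with Calabi--Yau components of dimension $2$ or $3$. In particular, it says nothing about K3 categories.

Section~\ref{sec:prelim} contains the facts we use on linear categories, gluing and the conifold. The exchange operation is constructed in Section~\ref{sec:exchange}. In Section~\ref{sec:cy} we introduce a sequence of categories $\CA_m$, state the main result in a precise form, and construct all the decompositions. In Section~\ref{sec:inequiv} we show, by smoothing the singular curve, that $\CA_m$ is not a derived category for $m\neq0$.

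\section{Preliminaries}\label{sec:prelim}

We work over $\C$. Categories are idempotent complete $\C$-linear stable $\infty$-categories, and all functors are exact and derived. The left and right adjoints of $F$ are denoted by $F^*$ and $F^!$. We write $\fib$ for the cone shifted by $[-1]$. In a decomposition $\left<\CA,\CB\right>$ one has $\Hom(\CB,\CA)=0$.

\subsection{Linear categories}\label{sub:linear}

Let $S$ be a quasi-projective scheme. An \textbf{$S$-linear category} is a category $\CC$ with an action of $\Perf(S)$. For an open subset $V\subset S$ we put $\CC_V=\CC\otimes_{\Perf(S)}\Perf(V)$. If $Y$ is a scheme over $S$, then $\Perf(Y)_V=\Perf(Y_V)$. We use the following standard facts, see~\cite[Part~I]{Per}, \cite{Toe} and~\cite{OrlGl}.

\begin{enumerate}
\item There are objects $\CHom(A,B)\in\D_{\mathrm{qc}}(S)$, compatible with base change, such that $\RHom(A,B)=R\Gamma(S,\CHom(A,B))$.
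\item Adjoints of an $S$-linear functor are $S$-linear and commute with base change. An $S$-linear semi-orthogonal decomposition induces one after any base change.
\item If $S=U_1\cup U_2$, then $\CC=\CC_{U_1}\times_{\CC_{U_1\cap U_2}}\CC_{U_2}$. The same holds for the category of $S$-linear bimodules over $\CC$. In particular, an $S$-linear functor which is locally an equivalence is an equivalence.
\item A semi-orthogonal component of a category which is smooth and proper over $\C$ is smooth, proper and admissible. A functor between smooth and proper categories has both adjoints.
\end{enumerate}

\subsection{Gluing}\label{sub:gluing}

Let $F:\CA\to\CB$ be an $S$-linear functor. Its \textbf{gluing} $\Gl(F)$ is the category of triples $(A,B,\varphi)$, where $A\in\CA$, $B\in\CB$ and $\varphi:FA\to B$. The morphisms are given by
\begin{equation}\label{eq:hom}
\RHom\big((A,B,\varphi),(A',B',\varphi')\big)=\fib\big(\RHom(A,A')\oplus\RHom(B,B')\to\RHom(FA,B')\big).
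\end{equation}
This category is $S$-linear, and $\Gl(F)_V=\Gl(F_V)$. The objects $(A,0,0)$ and $(0,B,0)$ give a decomposition $\Gl(F)=\left<\CA,\CB\right>$ with
\begin{equation}\label{eq:glue}
\CHom_{\Gl(F)}(A,B[1])\simeq\CHom_\CB(FA,B).
\end{equation}
Conversely, an $S$-linear category $\left<\CA,\CB\right>$ in which~\eqref{eq:glue} holds as an isomorphism of bimodules is equivalent to $\Gl(F)$. If $\CA$ and $\CB$ are smooth and proper, so is $\Gl(F)$. See~\cite[Section~4]{KL} and~\cite{OrlGl}.

\subsection{The conifold twist}\label{sub:conifold}

Let $S_0\subset\Aff^4$ be the variety of degenerate $2\times2$ matrices, that is, the affine cone over $\PP^1\times\PP^1$. Let
\[
Y_0=\{(M,[v])\in S_0\times\PP^1\mid Mv=0\}
\]
be its small resolution. Denote the vertex by $o$ and consider the $S_0$-linear functor $\Xi_0:\Perf(o)\to\Perf(Y_0)$ which takes $\C$ to the sheaf $\CO_{o\times\PP^1}(-1)$. This sheaf is $3$-spherical. Hence, by~\cite{ST},
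\[
T_0=\fib(\id\to\Xi_0\Xi_0^*)
\]
is an $S_0$-linear autoequivalence.

\begin{lemma}\label{lm:shift}
There is an isomorphism of $S_0$-linear functors $\Xi_0^*T_0\simeq\Xi_0^*[2]$.
\end{lemma}
\begin{proof}
Let $J=\fib(\Xi_0^*\Xi_0\to\id)$. The morphism $\Xi_0^*\to\Xi_0^*\Xi_0\Xi_0^*$ is a section of the counit, so $\Xi_0^*T_0\simeq J\Xi_0^*[-1]$. The kernel of $J$ is a complex on the derived fibre product $o\times_{S_0}o$. Its cohomology is one-dimensional and lies in degree $-3$. Therefore it is a shift of the diagonal, and $J\simeq[3]$.
\end{proof}

Both the equivalence $T_0$ and this isomorphism survive any flat base change to a scheme over $S_0$.

\section{Exchange of components}\label{sec:exchange}

Fix an open cover $S=U_1\cup U_2$ and put $U=U_1\cap U_2$. Given $S$-linear categories $\CA$, $\CB$ and a $U$-linear equivalence $\theta:\CA_U\to\CB_U$, let
\[
\CA_{U_1}\times_\theta\CB_{U_2}
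\]
denote the category of pairs $A\in\CA_{U_1}$, $B\in\CB_{U_2}$ equipped with an isomorphism $\theta(A|_U)\simeq B|_U$.

\begin{theorem}\label{thm:exchange}
Let $F:\CA\to\CB$ be an $S$-linear functor which has both adjoints. Assume that $\theta=F_U$ is an equivalence. Then there is an $S$-linear semi-orthogonal decomposition $\Gl(F)=\left<\CP,\CQ\right>$ with
\[
\CP\simeq\CA_{U_1}\times_\theta\CB_{U_2},\qquad \CQ\simeq\CB_{U_1}\times_{\theta^{-1}}\CA_{U_2}.
\]
For both categories the projection to the $j$-th factor becomes an equivalence over $U_j$. Moreover, the first projection of $\CP$ is the restriction to $U_1$ of an $S$-linear functor $\CP\to\CA$.
\end{theorem}

We first write down two decompositions which exist without any assumption on $F_U$. A triple $(A,B,\varphi)$ determines an object $K=\fib(\varphi)$ and, by adjunction, morphisms $A\to F^!B$ and $F^*K\to A$. Define full $S$-linear subcategories of $\Gl(F)$ by
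\begin{align*}
\CP_1&=\{FA\to B\text{ is an isomorphism}\}, & \CQ_1&=\{F^*K\to A\text{ is an isomorphism}\},\\
\CP_2&=\{A\to F^!B\text{ is an isomorphism}\}, & \CQ_2&=\{B=0\}.
\end{align*}

\begin{lemma}\label{lm:twodec}
We have $\Gl(F)=\left<\CP_1,\CQ_1\right>=\left<\CP_2,\CQ_2\right>$. The functors
\[
A:\CP_1\to\CA,\qquad K:\CQ_1\to\CB,\qquad B:\CP_2\to\CB,\qquad A:\CQ_2\to\CA
\]
are equivalences.
\end{lemma}
\begin{proof}
By~\eqref{eq:hom}, the complex of morphisms from $(A,B,\varphi)$ to an object $(F^!B',B')$ of $\CP_2$ is $\RHom(B,B')$. Thus $\CP_2\simeq\CB$ and $\Hom(\CQ_2,\CP_2)=0$. The fibre of the natural morphism $(A,B)\to(F^!B,B)$ lies in $\CQ_2$, and clearly $\CQ_2\simeq\CA$. This gives the second decomposition.

A morphism $FA\to B$ is the same datum as a morphism $K\to FA$. Hence
\[
(A,B,\varphi)\mapsto(K,A,F^*K\to A)
\]
is an equivalence $\Gl(F)\simeq\Gl(F^*)$. It takes $\CP_1$ to the subcategory $\{K=0\}\simeq\CA$, and $\CQ_1$ to the subcategory of objects $(K,F^*K,\id)$. By~\eqref{eq:hom}, the complex of morphisms from such an object to $(K',A',\psi)$ is $\RHom(K,K')$. Thus $\CQ_1\simeq\CB$ and $\Hom(\CQ_1,\CP_1)=0$. The cone of the natural morphism $(K,F^*K)\to(K,A)$ lies in $\CP_1$. This gives the first decomposition.
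\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exchange}]
The decompositions of Lemma~\ref{lm:twodec} are compatible with restriction to open subsets. We claim that they coincide over $U$. Indeed, $F$ is an equivalence there. So $FA\to B$ is an isomorphism if and only if $A\to F^!B$ is. Likewise, $F^*K\to A$ is an isomorphism if and only if $K\to FA$ is, which means that $B=0$.

Let $\CP$ consist of the objects of $\Gl(F)$ whose restriction to $U_j$ lies in $(\CP_j)_{U_j}$ for $j=1,2$. Define $\CQ$ in the same way. For $Q\in\CQ$ and $P\in\CP$ the complex $\CHom(Q,P)$ vanishes on $U_1$ and on $U_2$, so $\RHom(Q,P)=0$. Now take any $G\in\Gl(F)$. Over $U_j$ we have a decomposition triangle $Q_j\to G|_{U_j}\to P_j$. Over $U$ both triangles decompose $G|_U$ with respect to the same semi-orthogonal decomposition. Such a triangle is unique up to a contractible space of choices. Hence the two triangles glue to a triangle $Q\to G\to P$, and $\Gl(F)=\left<\CP,\CQ\right>$.

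We have $\CP_{U_j}\subset(\CP_j)_{U_j}$ and $\CQ_{U_j}\subset(\CQ_j)_{U_j}$. Both pairs are decompositions of $\Gl(F)_{U_j}$, so the inclusions are equalities. By Lemma~\ref{lm:twodec}, an object of $\CP$ is determined by $A$ over $U_1$ and by $B$ over $U_2$, and these are related over $U$ by $FA\simeq B$. An object of $\CQ$ is determined by $K$ over $U_1$ and by $A$ over $U_2$, related by $K\simeq FA$. This is the required description of $\CP$ and $\CQ$. The functor $\CP\to\CA$ is $(A,B,\varphi)\mapsto A$.
\end{proof}

\begin{remark}
The two decompositions of Lemma~\ref{lm:twodec} differ by three mutations. Their coincidence over $U$ is the familiar periodicity of mutations for the quiver $A_2$. What matters here is that three is odd: the decomposition returns to its place, while the two components are interchanged. The gluing step is a simple case of descent for semi-orthogonal decompositions, see~\cite{Ela}, \cite{AE} and~\cite{BOR}.
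\end{remark}

\section{Calabi--Yau decompositions}\label{sec:cy}

\subsection{The fourfold}\label{sub:fourfold}

Let $x_0,\ldots,x_5$ be coordinates on $\PP^5$ and let $\sigma$ be the involution which changes the sign of $x_5$. Put $\Pi=\{x_0=x_1=0\}\simeq\PP^3$ and $q=x_2^4+x_3^4+x_4^4+x_5^4$. Choose a general $\sigma$-invariant quintic form $\bar g$ in $x_2,\ldots,x_5$, and then general $\sigma$-invariant quartic forms $h_0,\ldots,h_3$ in all the variables. Set
\[
f=x_2q+x_0h_0+x_1h_1,\qquad g=\bar g+x_0h_2+x_1h_3,\qquad M=\begin{pmatrix}x_0&x_1\\ f&g\end{pmatrix}.
\]
We consider the schemes
\[
Z=\{M=0\}\subset S=\{\det M=0\}\subset\PP^5,\qquad Y=\{Mv=0\}\subset\PP^5\times\PP^1.
\]
The projection $\pi:Y\to S$ is an isomorphism over $S\setminus Z$, and $\pi^{-1}(Z)=Z\times\PP^1$. The scheme $Z\subset\Pi$ is the union of two curves
\[
C=\{x_2=\bar g=0\},\qquad C'=\{q=\bar g=0\}.
\]

\begin{lemma}\label{lm:geometry}
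The curves $C$ and $C'$ are smooth and connected. They meet transversally in a set $N$ of $20$ points, on which $\sigma$ acts freely. The variety $Y$ is a smooth connected fourfold with $\omega_Y\simeq\CO_Y$ and $H^i(Y,\CO_Y)=0$ for $0<i<4$. Its topological Euler number is $2160$.
\end{lemma}
\begin{proof}
The only base point of invariant quintics on $\Pi$ is $(x_2:\ldots:x_5)=(0:0:0:1)$. It does not lie on $\{q=0\}$. At this point $\{\bar g=0\}$ is smooth and transversal to $\{x_2=0\}$, since $\bar g$ contains a term $x_5^4\,\ell(x_2,x_3,x_4)$ with a general linear form $\ell$. By Bertini's theorem, $\{\bar g=0\}$ is transversal to the plane $\{x_2=0\}$, to the quartic $\{q=0\}$ and to their intersection. It also avoids the four fixed points of $\sigma$ on this intersection. The curves are connected because they are complete intersections.

As the forms $h_i$ vary, $\det M$ changes by invariant quartics times $x_0^2$, $x_0x_1$ and $x_1^2$. So $S\setminus\Pi$ is smooth by Bertini's theorem. Along $\Pi\setminus Z$ the differential of $\det M$ is $g\,dx_0-f\,dx_1\neq0$. At a point $(z,[v])\in Z\times\PP^1$ the differentials of the equations of $Y$ are
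\[
v_0\,dx_0+v_1\,dx_1\qquad\text{and}\qquad v_0\,df+v_1\,dg.
\]
The first is nonzero and vanishes on $T_z\Pi$. The second is nonzero on $T_z\Pi$, unless $z\in N$ and $v_1=0$. In the latter case the two differentials are proportional to $dx_0$ and $h_0\,dx_0+h_1\,dx_1$, and $h_1(z)\ne0$. Thus $Y$ is smooth.

It is a complete intersection of ample divisors of bidegrees $(1,1)$ and $(5,1)$. Adjunction and the Lefschetz theorem give the claims on $\omega_Y$ and $H^\bullet(Y,\CO_Y)$. Let $a$ and $b$ be the hyperplane classes of $\PP^5$ and $\PP^1$. The Euler number is the coefficient of $a^5b$ in
\[
(5a^2+6ab)\,\frac{(1+a)^6(1+b)^2}{(1+a+b)(1+5a+b)},
\]
which equals $5\cdot186+6\cdot205=2160$.
\end{proof}

On an affine chart of $\PP^5$ the entries of $M$ define a morphism to $\Aff^4$. It is flat along $Z$, because $Z$ has codimension $4$. Thus, locally near $Z$, the triple $(S,Y,Z)$ is a flat base change of $(S_0,Y_0,o)$.

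\subsection{Statement of the main result}\label{sub:statement}

Let $\iota:C\times\PP^1\to Y$ be the embedding. Consider the $S$-linear functors
\[
\Xi:\D^b(C)\to\D^b(Y),\quad K\mapsto\iota_*(K\boxtimes\CO(-1)),\qquad\qquad T=\fib(\id\to\Xi\Xi^*).
\]
Over $S\setminus C$ the functor $T$ is the identity. Near a point of $C\setminus N$ we have $C=Z$, so $T$ is a flat base change of $T_0$. Hence $T$ restricts to an autoequivalence $\tau$ over $U=S\setminus N$.

Split $N=N_1\sqcup N_2$ in such a way that $\sigma(N_1)=N_2$. Put $U_j=U\cup N_j$ and $Y_j=\pi^{-1}(U_j)$. Then $S=U_1\cup U_2$ and $U_1\cap U_2=U$.

\begin{definition}
For $m\in\ZZ$ we put
\[
\CA_m=\D^b(Y_1)\times_{\tau^m}\D^b(Y_2).
\]
The components of an object $G\in\CA_m$ are denoted by $G_1$ and $G_2$, so that $\tau^m(G_1|_U)\simeq G_2|_U$.
\end{definition}

Note that $\CA_0=\D^b(Y)$. The involution $\sigma$ commutes with $T$ and interchanges $U_1$ and $U_2$. Therefore, $(G_1,G_2)\mapsto(\sigma^*G_2,\sigma^*G_1)$ is a $\C$-linear equivalence
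\begin{equation}\label{eq:sym}
\CA_m\simeq\CA_{-m}.
\end{equation}

Let $W$ be the del Pezzo surface of degree $6$, with its hexagon of lines $D_1,\ldots,D_6$. Choose three distinct points $w_1,w_2,w_3$ outside the hexagon. Let
\[
\beta:X\to Y\times W
\]
be the blow-up of the three disjoint surfaces $R_j=C\times\PP^1\times\{w_j\}$.

\begin{theorem}\label{thm:main}
The following holds.
\begin{enumerate}
\item For all $a,b\in\ZZ$ there is a smooth and proper category with two decompositions
\[
\left<\CA_{a+b},\CA_0\right>=\left<\CA_a,\CA_b\right>.
\]
\item Every $\CA_m$ is an indecomposable Calabi--Yau category of dimension $4$.
\item The category $\D^b(X)$ has a decomposition into $6$ copies of $\CA_0$ and $18$ copies of $\D^b(C)$, and another one into $6$ copies of $\CA_1$ and $18$ copies of $\D^b(C)$.
\item For $m\neq0$ the category $\CA_m$ is not equivalent to the derived category of any smooth projective variety.
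\end{enumerate}
\end{theorem}

The curve $C$ is a plane quintic, so it has genus $6$, and $\D^b(C)$ is indecomposable by~\cite{Oka}. Thus Theorem~\ref{thm:intro} follows, with $\CA=\CA_1$. We prove the first three statements in this section and the last one in Section~\ref{sec:inequiv}.

\subsection{Decompositions with two components}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
For $m<0$ let $T^m$ stand for $(T^*)^{-m}$. Then $T^m$ restricts to $\tau^m$ over $U$ for every $m$. Apply Theorem~\ref{thm:exchange} to $F=T^m$. We find that $\CA_m$ is a component of $\Gl(T^m)$, so it is smooth and proper. We also get equivalences
\[
(\CA_m)_{U_j}\simeq\D^b(Y_j),\qquad G\mapsto G_j,
\]
and an $S$-linear functor $p_m:\CA_m\to\D^b(Y)$ which over $U_1$ is $G\mapsto G_1$.

Now apply the same theorem to $F=T^ap_{a+b}:\CA_{a+b}\to\CA_0$. Over $U$ this functor takes $G$ to $\tau^aG_1\simeq\tau^{-b}G_2$. Hence $\CP$ consists of pairs $(G_1,B)$ with $\tau^aG_1\simeq B$, and $\CQ$ consists of pairs $(K,G_2)$ with $K\simeq\tau^{-b}G_2$. In other words, $\CP\simeq\CA_a$ and $\CQ\simeq\CA_b$.
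\end{proof}

\begin{corollary}\label{cor:euler}
The Euler characteristic of the Hochschild homology of $\CA_m$ is $2160$ for every $m$.
\end{corollary}
\begin{proof}
Denote this number by $e_m$. Hochschild homology is additive for semi-orthogonal decompositions, so $m\mapsto e_m-e_0$ is an additive function. It is even by~\eqref{eq:sym}, hence zero. By the Hochschild--Kostant--Rosenberg theorem $e_0$ is the Euler number of $Y$.
\end{proof}

\subsection{The Calabi--Yau property}

Let $E\in\D^b(Y_j)$ be supported over a single closed point of $U_j$. It extends to an object $E^\sharp\in\CA_m$: the other component is $\tau^{\pm m}(E|_U)$, extended by zero. The Mayer--Vietoris sequence gives
\begin{equation}\label{eq:sharp}
\RHom(G,E^\sharp)\simeq\RHom(G_j,E)\qquad\text{for all }G\in\CA_m.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
The sextic $S$ is Gorenstein with $\omega_S\simeq\CO_S$. Write $(-)^\vee$ for the derived dual on $S$, and consider two $S$-linear bimodules over $\CA_m$:
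\[
\Delta(G,G')=\CHom(G,G'),\qquad \Delta'(G,G')=\CHom(G',G)^\vee.
\]
Their values are bounded complexes with coherent cohomology. Since $\pi^!\CO_S\simeq\CO_Y$, Grothendieck duality for $\pi$ gives an isomorphism $\Delta\simeq\Delta'$ over each $U_j$. Over $U$ the two isomorphisms differ by an automorphism of $\Delta_U$. The bimodule $\Delta_U$ is represented by the structure sheaf of the diagonal in the derived fibre product $Y_U\times_UY_U$, so its ring of endomorphisms is $H^0(Y_U,\CO)$. This ring is $\C$, as $Y\setminus Y_U$ has codimension $3$. After rescaling one of them, the two isomorphisms agree over $U$. By the Mayer--Vietoris sequence they come from a global isomorphism $\Delta\simeq\Delta'$. Serre duality on $S$ now gives a bifunctorial isomorphism
\[
\RHom(G',G)^*\simeq R\Gamma\big(S,\CHom(G',G)^\vee\big)[4]\simeq\RHom(G,G'[4]).
\]

It follows that any semi-orthogonal decomposition of $\CA_m$ is a direct sum $\CB\oplus\CB'$. An object whose ring of endomorphisms is $\C$ lies in one of the summands. Since $\Xi^*\CO_Y=0$, we have $T\CO_Y\simeq\CO_Y$, and the structure sheaves of $Y_1$ and $Y_2$ glue to an object $\CO\in\CA_m$. It satisfies $\CHom(\CO,\CO)\simeq\CO_S$, so we may assume that $\CO\in\CB$. Let $y$ be a closed point of $Y_1$ or of $Y_2$. By~\eqref{eq:sharp}, the ring of endomorphisms of $\CO_y^\sharp$ is $\C$, and $\Hom(\CO,\CO_y^\sharp)\neq0$. So $\CO_y^\sharp\in\CB$. If $G\in\CB'$, then $\RHom(G_j,\CO_y)=0$ for both $j$ and all $y\in Y_j$. Hence $G=0$.
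\end{proof}

\subsection{The sixfold}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
The line bundles $L_i=\CO_W(D_1+\ldots+D_{i-1})$, where $1\le i\le6$, form a full exceptional collection on $W$, see~\cite{HP}. We have
\[
\RHom(L_i,L_{i+1})=H^\bullet(W,\CO(D_i))=\C,
\]
and the generator does not vanish at the points $w_j$. Let $e_j:E_j\to X$ be the exceptional divisor over $R_j$, with projection $r_j:E_j\to R_j$. Consider the fully faithful $S$-linear functors
\begin{align*}
\Phi_i&:\D^b(Y)\to\D^b(X), & G&\mapsto\beta^*(G\boxtimes L_i),\\
\Psi_j&:\D^b(C)\to\D^b(X), & K&\mapsto e_{j*}r_j^*(K\boxtimes\CO(-1)).
\end{align*}
We use the same letters for their images.

Each $R_j$ has codimension $4$. By~\cite{OrlBl} it contributes three copies of $\D^b(R_j)$ to $\D^b(X)$, that is, six copies of $\D^b(C)$. They can be placed to the right of $\beta^*\D^b(Y\times W)$, starting with $\Psi_j$. The contributions of different $R_j$ are completely orthogonal. Therefore,
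\begin{equation}\label{eq:first}
\D^b(X)=\left<\Phi_1,\ldots,\Phi_6,\Psi_3,\Psi_2,\Psi_1,\ 15\text{ copies of }\D^b(C)\right>.
\end{equation}
This is the first decomposition.

Put $\CK_j=\left<\Phi_{2j-1},\Phi_{2j},\Psi_j\right>$. In~\eqref{eq:first} mutate $\CK_3$ to the right through $\left<\Psi_2,\Psi_1\right>$, and then $\CK_2$ to the right through $\Psi_1$. We obtain a decomposition into categories equivalent to $\CK_1$, $\CK_2$, $\CK_3$ and $15$ copies of $\D^b(C)$. It remains to decompose each $\CK_j$ into $\D^b(C)$ and two copies of $\CA_1$.

Fix $j$ and write $L=L_{2j-1}$, $L'=L_{2j}$, $w=w_j$. Mutate $\Phi_{2j}$ to the right through $\Psi_j$, and then $\Psi_j$ to the left through $\Phi_{2j-1}$. We get
\[
\CK_j=\left<\D^b(C),\Phi_{2j-1},\Phi'\right>,\qquad\text{where }\Phi'=\fib(\Phi_{2j}\to\Psi_j\Psi_j^*\Phi_{2j}).
\]
Since $\beta_*\Psi_j(K)\simeq\Xi K\boxtimes\CO_w$, adjunction gives $\Psi_j^*\Phi_{2j}\simeq\Xi^*\otimes L'_w$. Hence
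\[
\beta_*\Phi'(G')\simeq\fib\big(G'\boxtimes L'\to\Xi\Xi^*G'\boxtimes(L'\otimes\CO_w)\big),
\]
where the morphism is the product of the unit of adjunction and the restriction to $w$. The restriction map $\RHom(L,L')\to\Hom(L_w,L'_w)$ is an isomorphism of one-dimensional spaces. By the K\"unneth formula,
\[
\CHom(\Phi_{2j-1}G,\Phi'G')\simeq\CHom\big(G,\fib(G'\to\Xi\Xi^*G')\big)=\CHom(G,TG').
\]
Comparing with~\eqref{eq:glue}, we see that $\left<\Phi_{2j-1},\Phi'\right>\simeq\Gl(T^*[-1])$. Over $U$ the gluing functor is $\tau^{-1}[-1]$. Composing a transition functor with a shift does not change the fibre product up to equivalence. Thus Theorem~\ref{thm:exchange} gives
\[
\left<\Phi_{2j-1},\Phi'\right>=\left<\CA_{-1},\CA_1\right>.
\]
Together with~\eqref{eq:sym} this proves the claim, and also~\eqref{eq:two}.
\end{proof}

\section{Inequivalence}\label{sec:inequiv}

Throughout this section $m\neq0$. Fix a point $s\in C\setminus N$ and put
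\[
E=\Xi(\CO_s)=\CO_{s\times\PP^1}(-1)\in\D^b(Y_1).
\]
The following property distinguishes $\CA_m$ from derived categories of varieties.

\begin{proposition}\label{prop:chi}
If $G\in\CA_m$ and $\Ext^2(G,G)=0$, then $\chi(G,E^\sharp)=0$.
\end{proposition}

The reason is as follows. Such an object lifts along any formal deformation of $\CA_m$. We choose a deformation which smooths the nodes of $Z$. After that, the generic ranks of the groups $\Ext^k(G,\CO_{z\times\PP^1}(-1))$ no longer jump when the point $z$ crosses a node. On the other hand, going around a loop in $Z$ shifts these groups by $2m$. So all the generic ranks vanish.

\subsection{Lifting objects}

Choose a quintic form $f'$ which does not vanish at any point of $N$, and replace $f$ by $f+tf'$ in the matrix $M$. We get families $\tilde Z\subset\tilde S$ and $\tilde Y$ over $\Aff^1$. Only a neighbourhood of the fibre $t=0$ will matter. There the families are flat, and near $Z$ the triple $(\tilde S,\tilde Y,\tilde Z)$ is again locally a flat base change of $(S_0,Y_0,o)$. The surface $\tilde Z$ is smooth along $Z$. At a point of $N$ it has local parameters $u$, $u'$ with $t=uu'$, which define $C$ and $C'$.

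For an open subset $V\subset S$ put $\tilde V=\tilde S\setminus(S\setminus V)$. Let $\CT(V)$ be the category of perfect complexes on the preimage of $\tilde V$ in $\tilde Y$ which are supported on the fibre $t=0$. It is $\C[t]$-linear, and its base change to $t=0$ is $\D^b(Y_V)$.

The formula which defines $\Xi$, with $C$ replaced by $Z$ or by $\tilde Z$, gives functors $\Xi_Z$ and $\tilde\Xi$ on perfect complexes. Locally both are base changes of $\Xi_0$. For $H\in\CT(U)$ the complex $\tilde\Xi^*H$ is supported on the disjoint union of $C\setminus N$ and $C'\setminus N$. Let $(\tilde\Xi^*H)_C$ be its summand supported on $C\setminus N$, and put
\[
\tilde\tau(H)=\fib\big(H\to\tilde\Xi((\tilde\Xi^*H)_C)\big).
\]
Locally $\tilde\tau$ is either the identity or a base change of $T_0$. Hence it is a $\C[t]$-linear autoequivalence of $\CT(U)$. Its base change to $t=0$ is $\tau$. Define
\[
\CT_m=\CT(U_1)\times_{\tilde\tau^m}\CT(U_2).
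\]

Let $i$ denote the embedding of the fibre $t=0$. Every $\C[t]$-linear category is related to its base change to $t=0$ by a pair of adjoint functors $(i^*,i_*)$, and there is a functorial triangle
\begin{equation}\label{eq:divisor}
G[1]\to i^*i_*G\to G.
\end{equation}
These data are obtained by a tensor product from the case of $\Perf(\C[t])$, so they commute with all $\C[t]$-linear functors. Hence they pass to fibre products. We obtain a functor $i^*:\CT_m\to\CA_m$ with a right adjoint $i_*$, and the triangle~\eqref{eq:divisor} for every $G\in\CA_m$.

\begin{lemma}\label{lm:lift}
Let $G\in\CA_m$ satisfy $\Ext^2(G,G)=0$. Then there is an inverse system $H^{(1)}\leftarrow H^{(2)}\leftarrow\ldots$ in $\CT_m$ and compatible split epimorphisms $\varepsilon_r:i^*H^{(r)}\to G$, such that each morphism $i^*H^{(r+1)}\to i^*H^{(r)}$ factors through $\varepsilon_{r+1}$. In particular, the system $i^*H^{(r)}$ is pro-isomorphic to $G$.
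\end{lemma}
\begin{proof}
We construct the pairs $(H^{(r)},\varepsilon_r)$ inductively, so that $\fib(\varepsilon_r)\simeq G[1]$. Start with $H^{(1)}=i_*G$ and the triangle~\eqref{eq:divisor}.

The triangle $G[1]\to i^*H^{(r)}\to G$ splits, because $\Ext^2(G,G)=0$. Choose a retraction $\rho:i^*H^{(r)}\to G[1]$. Then $\varepsilon_r$ identifies $\fib(\rho)$ with $G$. Let $H^{(r+1)}$ be the fibre of the morphism $H^{(r)}\to i_*G[1]$ adjoint to $\rho$. Apply the octahedral axiom to the factorization
\[
\rho:\ i^*H^{(r)}\to i^*i_*G[1]\to G[1].
\]
It gives a triangle $i^*H^{(r+1)}\to\fib(\rho)\to G[2]$. Its first arrow is the required morphism $\varepsilon_{r+1}$.
\end{proof}

\subsection{Going around a loop}

\begin{proof}[Proof of Proposition~\ref{prop:chi}]
Take the system $H^{(r)}$ of Lemma~\ref{lm:lift}. For a point $z$ of the scheme $Z$ let $\Lambda_z$ be the $t$-adic completion of $\CO_{\tilde Z,z}$. It is a regular local ring, hence a domain. For $z\in Z\cap U_j$ put
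\[
K_{j,z}=\holim_r\ \big(\tilde\Xi^*H_j^{(r)}\big)_z\otimes_{\CO_{\tilde Z,z}}\Lambda_z.
\]
Each term of the limit is killed by a power of $t$, so $K_{j,z}$ is derived $t$-complete. Derived reduction modulo $t$ commutes with homotopy limits. By Lemma~\ref{lm:lift} and base change,
\begin{equation}\label{eq:modt}
K_{j,z}\otimes_{\Lambda_z}\Lambda_z/t\simeq(\Xi_Z^*G_j)_z,
\end{equation}
which is a perfect complex over $\CO_{Z,z}$. A derived complete complex over a complete ring is perfect if its reduction is, see~\cite[More on Algebra, Taking limits of complexes]{Stacks}. Thus $K_{j,z}$ is perfect. Let $b_{j,z}(k)$ be the rank of the $\Lambda_z$-module $H^k(K_{j,z})$. It vanishes for all but finitely many $k$.

Denote the generic points of $C$ and $C'$ by $\eta$ and $\eta'$. We compare the functions $b_{j,z}$ at these points in two ways.

First, fix $j$ and choose a node $z\in N_j$. The natural morphism $K_{j,z}\otimes_{\Lambda_z}\Lambda_\eta\to K_{j,\eta}$ is an isomorphism modulo $t$ by~\eqref{eq:modt}. Both complexes are perfect, so it is an isomorphism by Nakayama's lemma. The map $\Lambda_z\to\Lambda_\eta$ is injective: a nonzero element is a power of $u$ times an element not divisible by $u$, and the latter becomes a unit. Hence $b_{j,z}=b_{j,\eta}$. The same argument applies to $\eta'$. Therefore,
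\begin{equation}\label{eq:node}
b_{j,\eta}=b_{j,\eta'}\qquad\text{for }j=1,2.
\end{equation}

Second, over $U$ we have isomorphisms $H_2^{(r)}\simeq\tilde\tau^mH_1^{(r)}$, compatible with the maps of the system. Near $\eta'$ the functor $\tilde\tau$ is the identity. Near $\eta$ we have $\tilde\Xi^*\tilde\tau\simeq\tilde\Xi^*[2]$ by Lemma~\ref{lm:shift}. Therefore,
\begin{equation}\label{eq:branch}
K_{2,\eta'}\simeq K_{1,\eta'},\qquad K_{2,\eta}\simeq K_{1,\eta}[2m].
\end{equation}

Together, \eqref{eq:node} and~\eqref{eq:branch} give
\[
b_{1,\eta}(k)=b_{1,\eta'}(k)=b_{2,\eta'}(k)=b_{2,\eta}(k)=b_{1,\eta}(k+2m).
\]
Since $m\ne0$, the function $b_{1,\eta}$ is identically zero. Near $\eta$ we have $\Xi_Z=\Xi$. So, by~\eqref{eq:modt}, the complex $\Xi^*G_1$ on the curve $C\cap U_1$ has rank $\sum_k(-1)^kb_{1,\eta}(k)=0$. Finally, by~\eqref{eq:sharp}, the number $\chi(G,E^\sharp)=\chi(\Xi^*G_1,\CO_s)$ is equal to this rank.
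\end{proof}

\subsection{End of the proof}

We need two more Euler characteristics. The sheaf $E$ is supported on a curve in the fourfold $Y$, so by~\eqref{eq:sharp} and the Riemann--Roch theorem
\begin{equation}\label{eq:isotropic}
\chi(E^\sharp,E^\sharp)=0.
\end{equation}
Let $G_0\in\CA_m$ be the image of $\CO_Y(0,1)$ under the left adjoint of $p_m$. Its component over $U_1$ is $\CO(0,1)$, so
\begin{equation}\label{eq:nonzero}
\chi(G_0,E^\sharp)=\chi(\PP^1,\CO(-2))=-1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(4)]
Suppose that $\CA_m\simeq\D^b(Y')$ for a smooth projective variety $Y'$. By Theorem~\ref{thm:main}(2), it is a connected fourfold with trivial canonical bundle. By Corollary~\ref{cor:euler}, its Euler number is $2160$.

Consider a finite \'etale cover of $Y'$ given by the Beauville--Bogomolov theorem~\cite{Bea}. Its Euler number is at least $2160$. A product with an abelian factor has Euler number $0$, and a product of two K3 surfaces has Euler number $576$. An irreducible symplectic fourfold has $b_2\le23$ and Euler number $48+12b_2-3b_3\le324$, see~\cite{Guan}. So the cover is a Calabi--Yau fourfold in the strict sense, and $H^2(Y',\CO_{Y'})=0$.

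Thus $\Ext^2(L,L)=0$ for every line bundle $L$ on $Y'$. Let $E'\in\D^b(Y')$ correspond to $E^\sharp$. Proposition~\ref{prop:chi} gives $\chi(L,E')=0$ for all $L$. Write $\ch(E')\td(Y')=v_0+\ldots+v_4$, where $v_p\in H^{2p}(Y',\mathbb{Q})$. Apply the Riemann--Roch theorem, separate the terms which are homogeneous in $c_1(L)$, and polarize. We obtain
\[
v_p\cdot l_1\cdots l_{4-p}=0\qquad\text{for all }l_1,\ldots,l_{4-p}\in\NS(Y').
\]
In particular, $v_0=v_4=0$. Let $h$ be an ample class. By the Hodge index theorem the form $l\cdot l'\cdot h^2$ is nondegenerate on $\NS(Y')_{\mathbb{Q}}$, so $v_1=0$. By the hard Lefschetz theorem and the Lefschetz theorem on $(1,1)$-classes, every Hodge class in $H^6(Y',\mathbb{Q})$ lies in $h^2\cdot\NS(Y')_{\mathbb{Q}}$. The Hodge classes $v_3$ and $v_2\cdot h$ are orthogonal to $\NS(Y')$, so they vanish as well. Hence $v_2$ is a primitive class of type $(2,2)$, and it is the lowest term of $\ch(E')$. By~\eqref{eq:isotropic},
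\[
v_2^2=\chi(E',E')=0.
\]
The Hodge--Riemann relations now force $v_2=0$. Thus $\ch(E')=0$, which contradicts~\eqref{eq:nonzero}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:intro} remains true if equivalences are understood as exact $\C$-linear equivalences of triangulated categories. Indeed, such an equivalence $\D^b(Y')\simeq\CA_1$ gives a fully faithful functor $\D^b(Y')\to\D^b(X)$. By~\cite{OrlFM} it is a Fourier--Mukai functor, so it lifts to the enhancements.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AE} B.~Antieau, E.~Elmanto, \emph{Descent for semiorthogonal decompositions}, arXiv:1912.08970.

\bibitem{Bea} A.~Beauville, \emph{Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. \textbf{18} (1983), 755--782.

\bibitem{BOR} P.~Belmans, S.~Okawa, A.\,T.~Ricolfi, \emph{Moduli spaces of semiorthogonal decompositions in families}, arXiv:2002.03303.

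\bibitem{BBS} C.~B\"ohning, H.-C.~Graf von Bothmer, P.~Sosna, \emph{On the Jordan--H\"older property for geometric derived categories}, arXiv:1211.1229.

\bibitem{Ela} A.~Elagin, \emph{Descent theory for semiorthogonal decompositions}, arXiv:1206.2881.

\bibitem{Fon} A.~Fonarev, \emph{On minimal Lefschetz decompositions for Grassmannians}, preprint (2011); Izv. Math. \textbf{77} (2013), 1044--1065.

\bibitem{Guan} D.~Guan, \emph{On the Betti numbers of irreducible compact hyperk\"ahler manifolds of complex dimension four}, Math. Res. Lett. \textbf{8} (2001), 663--669.

\bibitem{HW} F.~Haiden, D.~Wu, \emph{A counterexample to the Jordan--H\"older property for polarizable semiorthogonal decompositions}, arXiv:2502.12075.

\bibitem{HP} L.~Hille, M.~Perling, \emph{Exceptional sequences of invertible sheaves on rational surfaces}, Compos. Math. \textbf{147} (2011), 1230--1280.

\bibitem{HKO} Y.~Hirano, M.~Kalck, G.~Ouchi, \emph{Length of triangulated categories}, arXiv:2404.07583.

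\bibitem{Krah} J.~Krah, \emph{A phantom on a rational surface}, Invent. Math. \textbf{235} (2024), 1009--1018.

\bibitem{KuzRes} A.~Kuznetsov, \emph{Lefschetz decompositions and categorical resolutions of singularities}, Selecta Math. \textbf{13} (2008), 661--696.

\bibitem{KuzJH} A.~Kuznetsov, \emph{A simple counterexample to the Jordan--H\"older property for derived categories}, arXiv:1304.0903.

\bibitem{KuzCY} A.~Kuznetsov, \emph{Calabi--Yau and fractional Calabi--Yau categories}, arXiv:1509.07657.

\bibitem{KuzRat} A.~Kuznetsov, \emph{Derived categories view on rationality problems}, arXiv:1509.09115.

\bibitem{KL} A.~Kuznetsov, V.~Lunts, \emph{Categorical resolutions of irrational singularities}, Int. Math. Res. Not. (2015), 4536--4625.

\bibitem{Min} \emph{Minimal categorical resolutions need not exist}, arXiv:2612.34707.

\bibitem{Nor} A.~Nordskova, \emph{Disconnected $\mathrm{Stab}(X)$ and infinitely many braid group orbits}, arXiv:2607.25391.

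\bibitem{Oka} S.~Okawa, \emph{Semi-orthogonal decomposability of the derived category of a curve}, Adv. Math. \textbf{228} (2011), 2869--2873.

\bibitem{OrlBl} D.~Orlov, \emph{Projective bundles, monoidal transformations, and derived categories of coherent sheaves}, Russian Acad. Sci. Izv. Math. \textbf{41} (1993), 133--141.

\bibitem{OrlFM} D.~Orlov, \emph{Equivalences of derived categories and K3 surfaces}, J. Math. Sci. \textbf{84} (1997), 1361--1381.

\bibitem{OrlGl} D.~Orlov, \emph{Smooth and proper noncommutative schemes and gluing of DG categories}, Adv. Math. \textbf{302} (2016), 59--105.

\bibitem{OY} G.~Ouchi, T.~Yoshida, \emph{Disconnectedness of stability manifolds and their geometric loci, and separation of braid orbits of semiorthogonal decompositions}, arXiv:2610.41344.

\bibitem{Per} A.~Perry, \emph{Noncommutative homological projective duality}, arXiv:1804.00132.

\bibitem{ST} P.~Seidel, R.~Thomas, \emph{Braid group actions on derived categories of coherent sheaves}, Duke Math. J. \textbf{108} (2001), 37--108.

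\bibitem{Stacks} The Stacks Project Authors, \emph{The Stacks Project}.

\bibitem{Toe} B.~To\"en, \emph{Derived Azumaya algebras and generators for twisted derived categories}, Invent. Math. \textbf{189} (2012), 581--652.

\end{thebibliography}

\end{document}
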